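\documentclass[10pt, oneside]{amsart}

\title{A short classification of global transfer systems of abelian compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, textheight = 25cm, textwidth = 16cm, top = 2.5cm, centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\DeclareMathAlphabet{\mathpzc}{OT1}{pzc}{m}{it}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sup}{\mathbb{S}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\fami}{\mathpzc{F}}
\newcommand{\Lie}{\mathpzc{Lie}}
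\newcommand{\AbLie}{\mathpzc{AbLie}}
\newcommand{\Cyc}{\mathpzc{Cyc}}

\begin{document}
\begin{abstract}
Barrero showed that global transfer systems of abelian compact Lie groups are classified by supernatural numbers. We give a direct proof of about one page, which handles finite cyclic groups and abelian compact Lie groups at the same time. It reduces to subgroups of prime index $p$, and then lifts a single homomorphism from $\ZZ/p$ to $\ZZ/p^{n+1}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of Barrero's classification \cite{abelian} of the global transfer systems of abelian compact Lie groups. Such a system singles out some of the finite index inclusions $K \leqslant H$ between these groups, in a way that respects composition and preimages. The classification says that it is determined by one freely chosen number for each prime $p$, namely the first $n$, possibly infinite, for which $C_{p^n} \leqslant C_{p^{n+1}}$ is singled out. Our proof uses only the structure theorem for abelian compact Lie groups.

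\subsection*{Global homotopy theory}

In equivariant homotopy theory a multiplication can be commutative to different degrees, which are modeled by the $N_\infty$-operads of Blumberg and Hill \cite{BH}. Global homotopy theory \cite{global} treats all compact Lie groups at once. Barrero defined $N_\infty$-operads in that setting and proved that their homotopy types correspond to global transfer systems \cite{globalNin}. This is the reason for wanting a classification, but no homotopy theory appears below.

\subsection*{Earlier proofs}

The original proof in \cite{abelian} climbs through four families: cyclic $p$-groups, abelian $p$-groups, finite abelian groups and abelian compact Lie groups. Each step has its own argument, and adjoint change of family functors connect the steps. The statement for finite cyclic groups is then extracted from a commutative diagram.

Balchin and Barrero \cite{endopure} have since developed a theory for arbitrary families of finite groups. They determine the join-irreducible and meet-irreducible global transfer systems in terms of \emph{endopure} subgroups, and recover the whole lattice by formal concept analysis. They also show, by a case analysis, that the endopure pairs of finite abelian groups are the pairs $C_{p^n} \leqslant C_{p^{n+1}}$. Together these results give a second route to the classification for finite abelian groups. Groups of positive dimension still require a further step.

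\subsection*{Content of this paper}

Write $I_\fami$ for the poset of global transfer systems for a family $\fami$. Let $\Cyc$ and $\AbLie$ be the families of finite cyclic groups and of abelian compact Lie groups, and let $P$ be the set of primes. The following contains the main theorem of \cite{abelian}, which is Theorem~7.2 there.

\begin{thmintro}[Theorem~\ref{thmmain}]
For every family $\fami$ with $\Cyc \subset \fami \subset \AbLie$, the poset $I_\fami$ is isomorphic to $\bigl(\prod_{p \in P} (\NN \cup \{\infty\})\bigr)^\opp$. Restriction is an isomorphism from $I_\AbLie$ to $I_\Cyc$.
\end{thmintro}

In Section~\ref{sectionfamily} we write down a transfer system $T^N$ for each element $N$ of this product, and in Section~\ref{sectionmain} we show that there are no others. The point is that every pair in $T^N$ is visibly a composite of pairs of prime index in $T^N$. A pair of index $p$ in $T^N$ is in turn a pullback of the one pair $C_{p^n} \leqslant C_{p^{n+1}}$ with $n = N_p$. This holds whether or not the group is cyclic, a $p$-group or finite. So we never compare two families, and we need neither closure under products nor any lattice theory. Sections~\ref{sectionsmall} and~\ref{sectionnonabelian} are brief complements and are not part of the proof.

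Several ingredients have precedents. The systems $T^N$ and the numbers $N_p$ are Barrero's \cite[Proposition~3.3 and Remark~7.3]{abelian}, and so is testing a pair on cyclic subgroups, as we do in the easy inclusion. The systems $T^N$ are saturated in the sense of Rubin \cite{Rubin}, and describing saturated systems by their covering relations is a known device, see \cite{HMOO}. Lifting a homomorphism to $\ZZ/p$ one generator at a time is standard in abelian group theory, and a lift of this kind occurs in the proof of \cite[Theorem~3.10]{endopure}. Our contribution is to make the reduction to prime index first, after which this lift is all that remains to be done.

\subsection*{Conventions}

Subgroups are closed, homomorphisms are continuous, and $0 \in \NN$. Abelian groups are written additively and $C_m = \ZZ/m$. By $C_{p^n} \leqslant C_{p^{n+1}}$ we mean the kernel of reduction modulo $p$. Numbered references to \cite{abelian} follow the arXiv version.

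The one result we quote is the \emph{structure theorem}: an abelian compact Lie group is the product of a torus and finitely many cyclic groups of prime power order. This is \cite[I.3.7]{BtD} together with the classification of finite abelian groups.

\section{Global transfer systems for a family \texorpdfstring{$\fami$}{F}}
\label{sectionfamily}

We recall the definition from \cite[Section~2]{abelian}. A \emph{family} is a non-empty class of compact Lie groups that contains, with each member, its subgroups and its isomorphic copies.

\begin{defi}
A \emph{global transfer system} $T$ for a family $\fami$, or \emph{$\fami$-transfer system}, is a reflexive and transitive relation $\leqslant_T$ on $\fami$ with two properties.
\begin{enumerate}[\roman*)]
    \item If $K \leqslant_T H$, then $K$ is a subgroup of finite index in $H$.
    \item If $K \leqslant_T H$ and $\theta \colon G \to H$ is a homomorphism with $G \in \fami$, then $\theta^{-1}(K) \leqslant_T G$.
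\end{enumerate}
We call the pair $\theta^{-1}(K) \leqslant G$ a \emph{pullback} of $K \leqslant H$. Ordered by inclusion, these relations form the poset $I_\fami$.
\end{defi}

Let $\Sup = \prod_{p \in P} (\NN \cup \{\infty\})$ be the set of supernatural numbers, ordered coordinatewise.

\begin{constr}
\label{constrTN}
Let $N \in \Sup$. Call a group element \emph{$N$-small} if its order is $p^j$ for some prime $p$ and some integer $j \leqslant N_p$. For a subgroup $K$ of finite index in $H \in \fami$, put
\[ K \leqslant_{T^N} H \quad \text{if and only if} \quad K \text{ contains every $N$-small element of } H. \]
This relation is reflexive and transitive. It is closed under pullback because homomorphisms send $N$-small elements to $N$-small elements. Hence $T^N$ is an $\fami$-transfer system.
\end{constr}

\begin{lemm}
\label{lemmorder}
Suppose that $\Cyc \subset \fami$, and let $M, N \in \Sup$. Then $T^M \subset T^N$ if and only if $N \leqslant M$.
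\end{lemm}
\begin{proof}
If $N \leqslant M$, then $N$-small elements are $M$-small, so $T^M \subset T^N$. For the converse, all elements of $C_{p^{n+1}}$ outside $C_{p^n}$ have order $p^{n+1}$, so $C_{p^n} \leqslant_{T^N} C_{p^{n+1}}$ holds exactly when $N_p \leqslant n$. If $T^M \subset T^N$ and $M_p$ is finite, taking $n = M_p$ gives $N_p \leqslant M_p$.
\end{proof}

\section{Global transfer systems for \texorpdfstring{$\Cyc$ and $\AbLie$}{Cyc and AbLie}}
\label{sectionmain}

In this section $\fami$ is any family with $\Cyc \subset \fami \subset \AbLie$.

\begin{prop}
\label{propmain}
Let $T$ be an $\fami$-transfer system. For each prime $p$ let $N_p$ be the least $n$ with $C_{p^n} \leqslant_T C_{p^{n+1}}$, or $\infty$ if there is none. Then $T = T^N$.
\end{prop}
\begin{proof}
Let $K \leqslant_T H$, and suppose that $H \setminus K$ contains an $N$-small element. Choose such an element $x$ of least order. This order is $p^{n+1}$ with $0 \leqslant n < N_p$, and $px \in K$ by minimality. Pulling back along $C_{p^{n+1}} \to H$, $1 \mapsto x$, gives $C_{p^n} \leqslant_T C_{p^{n+1}}$, which contradicts $n < N_p$. Thus $T \subset T^N$.

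Conversely, let $K \leqslant_{T^N} H$. Since $H/K$ is finite abelian, there is a chain of subgroups from $K$ to $H$ in which each step has prime index. Every subgroup in the chain contains all $N$-small elements of $H$, so every step belongs to $T^N$. As $T$ is reflexive and transitive, we may therefore assume that $K$ is the kernel of a surjection $\chi \colon H \to \ZZ/p$.

Write $H = H_0 \times \langle x_1 \rangle \times \dots \times \langle x_r \rangle$, where $H_0$ is a torus and each $x_i$ has prime power order. Let $a_i \in \{0, \dots, p-1\}$ represent $\chi(x_i)$. Since $H_0$ is connected, $\chi$ vanishes on it, so some $a_i$ is non-zero. Whenever $a_i \neq 0$, the element $x_i$ has order a power of $p$ and lies outside $K$, so its order is $p^j$ with $j > N_p$. Hence $n = N_p$ is finite, and $p^{n+1}$ divides the order of every $x_i$ with $a_i \neq 0$. We thus have a well-defined homomorphism
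\[ \psi \colon H \to C_{p^{n+1}}, \qquad \psi(H_0) = 0, \quad \psi(x_i) = a_i. \]
Its reduction modulo $p$ is $\chi$, so $K = \psi^{-1}(C_{p^n})$. By the definition of $N_p$ we have $C_{p^n} \leqslant_T C_{p^{n+1}}$, and pulling back along $\psi$ gives $K \leqslant_T H$.
\end{proof}

\begin{thm}
\label{thmmain}
For every family $\fami$ with $\Cyc \subset \fami \subset \AbLie$, the map $N \mapsto T^N$ is an isomorphism of posets $\Sup^\opp \to I_\fami$. In particular
\[ I_\AbLie \cong I_\Cyc \cong \Bigl(\prod_{p \in P} (\NN \cup \{\infty\})\Bigr)^\opp, \]
and the first isomorphism is given by restriction.
\end{thm}
\begin{proof}
The map is an order embedding by Lemma~\ref{lemmorder} and is surjective by Proposition~\ref{propmain}. The definition of $T^N$ is the same for all families, so restriction from $\AbLie$ to $\Cyc$ sends $T^N$ to $T^N$.
\end{proof}

\begin{rem}
Think of $N$ as the formal product $\prod_p p^{N_p}$. By the Chinese remainder theorem, an element whose order is finite and divides $N$ is a sum of $N$-small elements. So a subgroup $K$ of finite index satisfies $K \leqslant_{T^N} H$ exactly when it contains all such elements of $H$. This is the explicit description in \cite[Remark~7.3]{abelian}.
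\end{rem}

\section{Global transfer systems for other abelian families}
\label{sectionsmall}

The assumption $\Cyc \subset \fami$ only serves to shorten the notation.

\begin{prop}
Let $\fami \subset \AbLie$ be any family, and put $E_p = \sup \{ j \mid C_{p^j} \in \fami \}$. Then $N \mapsto T^N$ is an isomorphism from $\{ N \in \Sup \mid N \leqslant E \}^\opp$ to $I_\fami$.
\end{prop}
\begin{proof}
Let $M, N \leqslant E$. The proof of Lemma~\ref{lemmorder} applies to each prime with $M_p < E_p$, and for the other primes $N_p \leqslant M_p$ is automatic. So the map is an order embedding.

Given $T$, let $N_p$ be the least $n < E_p$ with $C_{p^n} \leqslant_T C_{p^{n+1}}$, or $E_p$ if there is none. In both halves of the proof of Proposition~\ref{propmain}, the number $p^{n+1}$ divides the order of an element of $H \in \fami$, so $n < E_p$. The first half therefore still contradicts the choice of $N_p$. In the second half $n = N_p < E_p$, so $C_{p^n} \leqslant_T C_{p^{n+1}}$ as required. Hence $T = T^N$.
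\end{proof}

For cyclic $p$-groups and for finite abelian $p$-groups this gives the chain $(\NN \cup \{\infty\})^\opp$, as in \cite[Propositions~3.3 and~5.3]{abelian}.

\section{Non-abelian case}
\label{sectionnonabelian}

Theorem~\ref{thmmain} does not extend to the family $\Lie$ of all compact Lie groups. Barrero proved this using the subgroups of order two in $\Sigma_3$, and his example can also be verified directly.

\begin{prop}[{\cite[Proposition~8.1]{abelian}}]
Restriction from $I_\Lie$ to $I_\AbLie$ is not injective.
\end{prop}
\begin{proof}
Put $K \leqslant_S H$ if $K$ is a subnormal subgroup of finite index in $H$. Subnormality is reflexive, transitive and preserved by preimages, so $S$ is a $\Lie$-transfer system. On abelian groups it agrees with the system of all finite index inclusions. The two systems differ, because a subgroup of order two in $\Sigma_3$ is not subnormal.
\end{proof}

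\end{document}
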